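\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Inner rigidity of unit spheres]{Inner Rigidity of Unit Spheres and\\
Convex Hypersurfaces in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Sch\"affer's question whether a normed space of dimension at least three is determined by the lengths of curves on its unit sphere. For finite-dimensional spaces with a strictly convex $C^2$ norm the answer is affirmative: every isometry of inner metrics onto the sphere of an arbitrary normed space extends to a linear isometry. This follows from a Cohn-Vossen theorem for normed spaces, by which the inner metric of a closed strictly convex $C^2$ hypersurface determines both the hypersurface and the ambient norm. Without regularity the answer is negative. In every dimension $n\geq3$ we exhibit continuum many pairwise nonisometric polyhedral spaces whose spheres have the same inner metric.
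\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

A surjective isometry between real normed spaces is affine \cite{MazurUlam1932}, and Tingley asked whether an isometry between the unit spheres is already enough to recover the linear structure \cite{Tingley1987}. Nakamura and Tanaka showed that finite-dimensional spaces with isometric spheres are linearly isometric \cite{NakamuraTanaka2026}, and a preprint of OpenAI answers Tingley's question affirmatively for all real Banach spaces \cite{OpenAI2026}. These results measure distances along chords. A chord usually leaves the sphere, so its length carries direct information about the position of the sphere in space. Here we ask what remains when only curves on the sphere may be measured.

All spaces are real. We write $S_X$ for the unit sphere of a normed space $X$. The \emph{inner metric} of a subset $M\subset X$ is
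\begin{equation}\label{eq:inner-metric}
  \rho_M(x,y)=\inf\set{\operatorname{length}(\gamma):
  \gamma\text{ is a path in }M\text{ from }x\text{ to }y},
\end{equation}
with lengths computed in the norm of $X$. An \emph{inner isometry} is a bijection that preserves inner metrics. A bijection that preserves chord lengths is an inner isometry, but the converse is false in general.

If $\dim X=2$, the inner metric of $S_X$ records nothing but its perimeter. Whether it determines $X$ when $\dim X\geq3$ is a question that goes back to Sch\"affer \cite{Schaffer1976}; see also the problem list \cite{AlvarezProblems2006}. In the terminology of \cite{NakamuraTanaka2026}, it has an \emph{object-level} form, which asks for some linear isometry between the spaces, and a \emph{marked} form, which asks that the given inner isometry be linear.

Call a norm on a finite-dimensional space \emph{regular} if it is strictly convex and of class $C^2$ away from the origin. The curvature of its sphere is allowed to vanish. Regular norms are dense among all norms. They include the reversible Minkowski norms of Finsler geometry, all norms that are real-analytic away from the origin, and the norms of $\ell_p^n$ for $2\leq p<\infty$.

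\begin{theorem}[Inner rigidity of unit spheres]\label{thm:main}
Let $X$ be a space of finite dimension $n\geq3$ with a regular norm, and let $Y$ be any normed space. Every inner isometry $\Delta:S_X\to S_Y$ is the restriction of a linear isometry of $X$ onto $Y$.
\end{theorem}

Most of the proof concerns general convex hypersurfaces. A \emph{regular convex hypersurface} is the boundary of a compact convex set with nonempty interior, provided that this boundary is a $C^2$ submanifold and contains no segment.

\begin{theorem}[Rigidity of convex hypersurfaces]\label{thm:hypersurface}
Let $X$ and $Y$ be spaces of finite dimension $n\geq3$ with regular norms, and let $M\subset X$ and $M'\subset Y$ be regular convex hypersurfaces. Every inner isometry $\varphi:M\to M'$ is the restriction of an affine isometry of $X$ onto $Y$.
\end{theorem}

No relation between the two norms is assumed: it is part of the conclusion. There is also a local version (Theorem~\ref{thm:local}). It shows, for instance, that no piece of the sphere of $\ell_4^3$, however small, can be bent into an affinely different piece of a regular convex surface. Small pieces of the Euclidean two-sphere can be so bent.

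For general norms both forms of Sch\"affer's question have a negative answer.

\begin{theorem}[Flexible spheres]\label{thm:flexible}
Every separable Banach space of dimension at least three has continuum many equivalent norms which are pairwise not linearly isometric, whose unit spheres are pairwise isometric in their inner metrics, and each of whose spheres has an inner self-isometry with no linear extension. In finite dimensions the norms can be chosen polyhedral.
\end{theorem}

Thus neither the theorem of \cite{NakamuraTanaka2026} nor that of \cite{OpenAI2026} carries over to the inner metric without a hypothesis on the norm. We do not determine the weakest hypothesis that suffices; see Section~\ref{sec:questions}.

\subsection*{Relation to earlier work}

For the chord metric, linear extension was known before \cite{OpenAI2026} in dimension two \cite{Banakh2022} and for finite-dimensional polyhedral spaces \cite{KadetsMartin2012}, among other classes. For the inner metric it fails in both of these classes. None of the results on the chord metric is used below.

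Sch\"affer developed the inner geometry of spheres through numerical invariants such as the girth \cite{Schaffer1976}. The girth does not determine the space; indeed, \'Alvarez Paiva proved that a space and its dual have the same girth \cite{AlvarezGirth2006}. Burago and Ivanov studied geodesics on convex and saddle surfaces in normed spaces \cite{BuragoIvanov2011}. They also showed that every Finsler surface is locally a saddle surface in some four-dimensional normed space, so the Euclidean link between inner and outer geometry cannot be taken for granted.

When both norms are Euclidean, Theorem~\ref{thm:hypersurface} is classical. For $n=3$ it is the theorem of Cohn-Vossen \cite{CohnVossen1927}, which Pogorelov extended to all closed convex surfaces \cite{Pogorelov1973}. For $n\geq4$ it rests on the local rigidity theorem of Beez and Killing. We use Pogorelov's theorem and the Beez--Killing argument after a Euclidean structure has been found.

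The idea of differentiating a family of linear isometries between hyperplane sections appears in work of Ivanov, Mamaev and Nordskova on Banach's isometric subspace problem \cite{IMN2023}. The same authors proved a local form of the Blaschke--Kakutani characterization of ellipsoids \cite{IMN2025}. Proposition~\ref{prop:kakutani} is a special case of their result, and we include a proof for convenience. The differentiability of inner isometries is taken from Matveev and Troyanov \cite{MatveevTroyanov2017}. The main new ingredient is Lemma~\ref{lem:principal}, which takes over the role of the Gauss equation.

\subsection*{Proof architecture}

We first remove the assumption on the target. An inner isometry of spheres shows that a norming family of functionals on $Y$ has kernels that embed isometrically in $X$. A short convexity argument extends this to all hyperplanes of $Y$, and it follows that $Y$ is regular. Theorem~\ref{thm:main} is thereby reduced to Theorem~\ref{thm:hypersurface}, in which $\varphi$ is automatically of class $C^2$.

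Fix a point of $M$. Let $F$ be the norm on the tangent space, and let $h$ and $h'$ be the two second fundamental forms. Differentiating the isometry condition once gives
\[
  dF_v\bigl(A(v,u)\bigr)=f(v)h(v,u)-f'(v)h'(v,u),
\]
where $A$ is the tangential part of the second derivative of $\varphi$, and $f,f'$ are transversal derivatives of the two norms. We use the symmetry of $A$ by evaluating this equation both at $(e,u)$ and at $(u,e)$, where $e$ is a common principal direction of $h$ and $h'$. The operator induced by $A(e,\cdot)$ then has no nonzero real eigenvalue and no nontrivial nilpotent block. Convexity of $F$ near $e$, on the other hand, forces its spectrum to be real. So it vanishes.

This yields an alternative at each point. Either $h$ and $h'$ are proportional, and the whole second derivative of $\varphi$ is a multiple of their sum, or the tangent hyperplane is the range of a projection of norm one. On an open set, the first condition makes $\varphi$ locally affine. The second makes the norm Euclidean on the corresponding tangent hyperplanes. For $n\geq4$ the Gauss equation then excludes nonproportional forms. For $n=3$ we show that, if they occur, $\varphi$ preserves Euclidean lengths on the whole surface, and Pogorelov's theorem applies.

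The flexible spheres are cylinders with shallow roofs. The length of a curve on a roof depends only on its horizontal projection. A change of the roof also changes the norm, but it can be confined to directions that are never tangent to the walls.

\subsection*{Organization}

Section~\ref{sec:preliminaries} contains the reductions. The pointwise equation is solved in Section~\ref{sec:linearized}, and Section~\ref{sec:kakutani} treats open families of complemented hyperplanes. Section~\ref{sec:local} proves local rigidity, and Section~\ref{sec:global} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:hypersurface}. Section~\ref{sec:flexible}, which can be read independently, proves Theorem~\ref{thm:flexible}. Open questions are collected in Section~\ref{sec:questions}.

\section{Preliminary reductions and regularity}\label{sec:preliminaries}

We denote the norms of $X$ and $Y$ by $p$ and $q$. A functional of norm one \emph{norms} a vector if its value there equals the norm of the vector. A nonzero vector is a \emph{smooth point} if exactly one functional norms it. Hyperplanes and tangent spaces are linear subspaces.

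The length of a path in $M$ is the same for $\rho_M$ as for the norm, so inner isometries preserve lengths. On a unit sphere, radial projection of the segment $[x,y]$ gives
\begin{equation}\label{eq:comparison}
  \norm{x-y}\leq\rho(x,y)\leq4\norm{x-y}
  \qquad\text{whenever }\norm{x-y}\leq1.
\end{equation}

\subsection{Regularity of the target}

\begin{lemma}[Smoothness from a norming family]\label{lem:smoothness}
Let $3\leq\dim Y<\infty$ and $\cG\subset S_{Y^*}$. Suppose that every vector is normed by a member of $\cG$, and that the normed space $\ker\xi$ is smooth for every $\xi\in\cG$. Then $Y$ is smooth and $\cG=S_{Y^*}$.
\end{lemma}

\begin{proof}
Let $H=\ker\xi$ with $\xi\in\cG$, and let $u\in H\setminus\{0\}$. We claim that $u$ is a smooth point of $Y$. As $\dim H\geq2$, some $\eta\in S_{H^*}$ vanishes at $u$. It norms a unit vector $v\in H$. Choose $\xi'\in\cG$ norming $v$. Smoothness of $H$ gives $\xi'|_H=\eta$. Hence $u$ lies in $H'=\ker\xi'$, and $H'\neq H$. A functional norming $u$ is uniquely determined on each of the smooth spaces $H$ and $H'$, and therefore on $H+H'=Y$. This proves the claim.

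For $v\in H\setminus\{0\}$, let $J(v)\in\cG$ be the unique functional norming $v$. The map $J$ is odd, and it is continuous by uniqueness and compactness. Given $y\neq0$ in $Y$, the odd function $v\mapsto J(v)(y)$ has a zero on the connected set $H\setminus\{0\}$. Thus $y$ lies in the kernel of a member of $\cG$, and it is a smooth point by the claim. Finally, each element of $S_{Y^*}$ norms some nonzero vector, so it belongs to $\cG$.
\end{proof}

\begin{proposition}[The target is regular]\label{prop:target}
Under the hypotheses of Theorem~\ref{thm:main}, the space $Y$ has dimension $n$ and its norm is regular.
\end{proposition}

\begin{proof}
By \eqref{eq:comparison}, the map $\Delta$ is locally Lipschitz for the norm distances. Hence $S_Y$ is compact, $\Delta$ is a homeomorphism, and $\dim Y=n$.

Let $r$ be a local $C^2$ parametrization of $S_X$. By Rademacher's theorem, $\Delta\circ r$ is differentiable almost everywhere. The images under $r$ and $\Delta\circ r$ of any segment in the parameter domain have the same length. For a fixed direction $v$, Fubini's theorem therefore gives
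\[
  q\bigl(D(\Delta\circ r)_s v\bigr)=p(Dr_sv)
  \qquad\text{for almost every }s.
\]
Using a countable dense set of directions, we see that $d\Delta_x:T_xS_X\to Y$ is a linear isometric embedding for almost every $x$. If $x$ is such a point and $\xi$ norms $\Delta(x)$, then $\xi\circ\Delta$ has a maximum at $x$. So the range of $d\Delta_x$ is $\ker\xi$.

Let $\cG$ be the set of $\xi\in S_{Y^*}$ whose kernel embeds linearly and isometrically in $X$. It is closed, by compactness of bounded sets of linear maps. It norms a dense subset of $S_Y$, and hence all of $S_Y$. Lemma~\ref{lem:smoothness} gives $\cG=S_{Y^*}$.

Any two vectors $y,u\in Y$ lie in a hyperplane, since $n\geq3$. Consequently there are $x,w\in X$ such that
\begin{equation}\label{eq:planes}
  q(sy+tu)=p(sx+tw)\qquad(s,t\in\R).
\end{equation}
In particular, $q$ is strictly convex, and for $y\neq0$ the second directional derivative $\partial_u^2q(y)=D^2p_x(w,w)$ exists. It is continuous in $y$. Indeed, if $y_j\to y\neq0$ and $(x_j,w_j)$ corresponds to $(y_j,u)$ as in \eqref{eq:planes}, then these pairs are bounded and each of their limit points corresponds to $(y,u)$. Integration along lines shows that $\partial_u^2q$ is also the distributional derivative. By polarization, all distributional second derivatives of $q$ are continuous on $Y\setminus\{0\}$. Hence $q$ is $C^2$ there.
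\end{proof}

\subsection{Regularity of inner isometries}

We shall use two results from the literature. The first is the case $k=1$, $\alpha=0$ of the Myers--Steenrod theorem in \cite{MatveevTroyanov2017}, which builds on \cite{CalabiHartman1970}.

\begin{theorem}[Matveev--Troyanov]\label{thm:MT}
A distance-preserving bijection between connected Finsler manifolds whose metrics are $C^1$ away from the zero section is a $C^2$ diffeomorphism, and its differential preserves the norms of tangent vectors.
\end{theorem}

Radial projection identifies a regular convex hypersurface with a round sphere by a $C^2$ diffeomorphism, and a regular norm induces a $C^1$ Finsler metric on it. Theorem~\ref{thm:MT} thus applies to inner isometries between connected open subsets of such hypersurfaces. The second result is in \cite[Chapter~III]{Pogorelov1973}.

\begin{theorem}[Pogorelov]\label{thm:pogorelov}
An inner isometry between the boundaries of two convex bodies in three-dimensional Euclidean space is the restriction of a Euclidean isometry.
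\end{theorem}

With respect to any auxiliary inner product, the Gauss map of a regular convex hypersurface $M$ is a $C^1$ homeomorphism onto the round sphere. We record three consequences. Every hyperplane equals $T_xM$ for exactly two points $x$. If $W\subset M$ is open, then so is the set of functionals with kernel $T_xM$ for some $x\in W$. By Sard's theorem, the second fundamental form is nondegenerate on a dense subset of $M$.

\section{The linearized isometry equation}\label{sec:linearized}

In this section $V$ is a space of finite dimension at least two with a regular norm $F$. We write $\xi_v=dF_v$ for the functional norming $v\neq0$. A symmetric bilinear map $A:V\times V\to V$ is fixed.

\begin{lemma}[Principal directions]\label{lem:principal}
Let $k$ and $l$ be symmetric bilinear forms on $V$, with $l$ positive semidefinite, and let $\alpha,\beta$ be $C^1$ functions on $V\setminus\{0\}$ such that
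\begin{equation}\label{eq:principal}
  \xi_v\bigl(A(v,u)\bigr)=\alpha(v)k(v,u)+\beta(v)l(v,u)
  \qquad(v\neq0,\ u\in V).
\end{equation}
Suppose that $l(e,\cdot)=0$ and $k(e,e)\neq0$. Then there is $w\in V$ such that
\[
  A(e,v)=k(e,v)w
  \quad\text{and}\quad
  \alpha(v)=\xi_v(w)
  \qquad(v\neq0).
\]
\end{lemma}

\begin{proof}
Normalize $F(e)=1$ and put $E=\ker k(e,\cdot)$, so that $V=\R e\oplus E$. Let $P:V\to E$ be the projection along $e$. Its restriction to $\ker\xi_e$ has the inverse
\[
  \pi:E\to\ker\xi_e,\qquad \pi u=u-\xi_e(u)e.
\]
Define $R:E\to E$ by $Ru=PA(e,u)$. For $u\in E$, equation \eqref{eq:principal} with $v=e$ gives $A(e,u)\in\ker\xi_e$. Hence $A(e,u)=\pi Ru$. We shall prove that $R=0$.

\emph{Step 1: real eigenvalues and nilpotent blocks.}
Let $u\in E\setminus\{0\}$. Apply \eqref{eq:principal} to the pair $(u,e)$, and use the symmetry of $A$. This gives the first of the relations
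\begin{equation}\label{eq:far}
  \xi_u(\pi Ru)=0,
  \qquad
  \xi_u(\pi u)=F(u)-\xi_e(u)\xi_u(e)>0.
\end{equation}
The second holds because $\abs{\xi_u(e)}\leq1$ and, by strict convexity, $\abs{\xi_e(u)}<F(u)$. So $R$ has no nonzero real eigenvalue.

Suppose that $Ru_2=u_1\neq0$ and $Ru_1=0$. Taking $u=u_1+tu_2$ in \eqref{eq:far}, we get $\xi_u(\pi u_1)=0$ for small $t\neq0$. Letting $t\to0$ contradicts the second relation. Thus $\ker R^2=\ker R$, and it remains to show that every eigenvalue of $R$ is real.

\emph{Step 2: the Hessian at $e$.}
Let $g=D^2F_e$. This form is positive semidefinite and $g(\cdot,e)=0$. The symmetric form
\[
  B=\xi_e\circ A-\alpha(e)k-\beta(e)l
\]
satisfies $B(e,\cdot)=0$, by \eqref{eq:principal}. Fix $u,y\in E$ and differentiate \eqref{eq:principal} at $v=e$ in the direction $y$. Since $k(e,u)=l(e,u)=0$, we obtain
\[
  g(y,Ru)=-B(y,u).
\]
Therefore $R$ is symmetric with respect to $g|_E$. It preserves the null space of this form and induces a self-adjoint operator on the quotient. The eigenvalues of the induced operator are real eigenvalues of $R$, so the induced operator is zero. It follows that $B=0$, that is,
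\begin{equation}\label{eq:span}
  \xi_e\circ A=\alpha(e)k+\beta(e)l.
\end{equation}
If $g|_E$ is positive definite, we have already shown that $R=0$. The next step deals with vanishing curvature.

\emph{Step 3: exclusion of nonreal eigenvalues.}
The function $\Phi(y)=F(e+\pi y)$ on $E$ is strictly convex, grows linearly, and has its minimum at $0$. Write $v=e+\pi y$. Then
\[
  \xi_v-\xi_v(e)\xi_e=d\Phi_y\circ P.
\]
By \eqref{eq:principal} and \eqref{eq:span}, the functional $d\Phi_y\circ PA(v,\cdot)$ is a linear combination of $k(v,\cdot)$ and $l(v,\cdot)$. For small $y$ define $R_y:E\to E$ by
\[
  R_yu=PA(v,\widetilde u),
  \qquad
  \widetilde u=u-\frac{k(v,u)}{k(v,e)}\,e.
\]
We have $R_y\to R$ as $y\to0$, while $k(v,\widetilde u)=0$ and $l(v,\widetilde u)=l(y,u)$. Writing $ly=l(y,\cdot)\in E^*$, we conclude that
\begin{equation}\label{eq:near}
  R_y^*(d\Phi_y)\in\R\,ly.
\end{equation}

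For small $\eta\in E^*$, the maximum $\Phi^*(\eta)=\max_y(\eta(y)-\Phi(y))$ is attained at a unique point $y(\eta)$. Thus $d\Phi_{y(\eta)}=\eta$, the point $y(\eta)$ tends to $0$ with $\eta$, and $\Phi^*$ is differentiable with derivative $\zeta\mapsto\zeta(y(\eta))$. Now \eqref{eq:near} reads
\begin{equation}\label{eq:near-dual}
  R^*\eta+o(\abs\eta)\in\R\,ly(\eta)\qquad(\eta\to0).
\end{equation}

Assume that $R$ has a nonreal eigenvalue. Then $R^*$ has an invariant plane $\Pi\subset E^*$ that contains no real eigenvector. Let $\cL=\set{ly:y\in E}$. Letting $\eta\to0$ along rays in \eqref{eq:near-dual}, we see that $\Pi=R^*\Pi\subset\cL$. Since $l$ is positive semidefinite, the formula $\langle ly,ly'\rangle=l(y,y')$ defines an inner product on $\cL$, and $\langle\zeta,ly\rangle=\zeta(y)$ for $\zeta\in\cL$.

Let $\eta_\varepsilon$ maximize $\Phi^*$ on the circle of radius $\varepsilon$ in $\Pi$, and let $\zeta_\varepsilon\in\Pi$ be a unit vector orthogonal to $\eta_\varepsilon$. Maximality gives $\langle\zeta_\varepsilon,ly(\eta_\varepsilon)\rangle=0$. By \eqref{eq:near-dual},
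\[
  \langle\zeta_\varepsilon,R^*\eta_\varepsilon\rangle=o(\varepsilon).
\]
Any limit point of $\eta_\varepsilon/\varepsilon$ is therefore an eigenvector of $R^*$ in $\Pi$. This contradiction proves that $R=0$.

\emph{Step 4: conclusion.}
We have shown that $A(e,\cdot)$ vanishes on $E$. Hence $A(e,v)=k(e,v)w$ with $w=A(e,e)/k(e,e)$. Taking $u=e$ in \eqref{eq:principal} gives $\alpha(v)=\xi_v(w)$ for $v\notin E$, and continuity gives it for all $v\neq0$.
\end{proof}

\begin{proposition}[Pointwise alternative]\label{prop:alternative}
Let $h,h'$ be positive semidefinite symmetric forms on $V$, and let $f,f':V\setminus\{0\}\to[-1,1]$ be $C^1$ functions such that
\begin{equation}\label{eq:structure}
  \xi_v\bigl(A(v,u)\bigr)=f(v)h(v,u)-f'(v)h'(v,u)
  \qquad(v\neq0,\ u\in V).
\end{equation}
\begin{enumerate}
\item[(i)] If $h$ and $h'$ are linearly independent, then there is $w\in V$ such that $f(v)=\xi_v(w)$ for all $v\neq0$.
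\item[(ii)] If they are linearly dependent, then $A=(h+h')w$ for some $w\in V$ with $F(w)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=h+h'$. Both $h$ and $h'$ descend to the quotient of $V$ by the null space of $k$, on which $k$ is positive definite.

(i) The ratio $h(v,v)/k(v,v)$ attains a minimum $t_0$ at some $e_0$ and a maximum $t_1$ at some $e_1$. Independence gives $t_0<t_1$. The forms
\[
  l_0=h-t_0k,\qquad l_1=t_1k-h
\]
are positive semidefinite and span the same plane as $h,h'$. Moreover, $l_i(e_i,\cdot)=0$ and $l_{1-i}(e_i,e_i)>0$ for $i=0,1$. Write $fh-f'h'=\alpha_0l_0+\alpha_1l_1$. Applied at $e_0$ and at $e_1$, Lemma~\ref{lem:principal} shows that $\alpha_1$ and $\alpha_0$ are both of the form $v\mapsto\xi_v(w)$. The same holds for $f$, which is a linear combination of them with constant coefficients.

(ii) Here $h=tk$ and $h'=(1-t)k$ for some $t\in[0,1]$. If $k\neq0$, Lemma~\ref{lem:principal} with $l=0$ gives a vector $w$ such that
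\[
  tf(v)-(1-t)f'(v)=\xi_v(w)\qquad(v\neq0),
\]
and then $F(w)\leq1$. If $k=0$, take $w=0$. In both cases $A_0=A-kw$ satisfies $\xi_v(A_0(v,u))=0$ identically. Apply Lemma~\ref{lem:principal} to $A_0$, with $\alpha=\beta=0$, $l=0$, an inner product in place of $k$, and an arbitrary $e\neq0$. The vector it produces is annihilated by every $\xi_v$, so it is zero. Hence $A_0(e,\cdot)=0$ for all $e$.
\end{proof}

\section{Complemented hyperplanes and quadratic norms}\label{sec:kakutani}

Case (i) of Proposition~\ref{prop:alternative} will produce hyperplanes that are ranges of projections of norm one. An open family of these forces the norm to be Euclidean on their union \cite{IMN2025}. Note that if $\cO\subset X^*\setminus\{0\}$ is open, then $\bigcup_{\nu\in\cO}\ker\nu\setminus\{0\}$ is open in $X$.

\begin{proposition}[Local Blaschke--Kakutani theorem]\label{prop:kakutani}Let $p$ be a regular norm on $X$, where $\dim X=n\geq3$, and let $\cO\subset X^*\setminus\{0\}$ be nonempty and open. Suppose that for each $\nu\in\cO$ there is $w(\nu)\in X$ with
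\begin{equation}\label{eq:kakutani}
  \nu(w(\nu))=1,
  \qquad
  dp_v(w(\nu))=0\quad(v\in\ker\nu\setminus\{0\}).
\end{equation}
Then there is one positive definite quadratic form $Q$ on $X$ such that $p^2=Q$ on $\ker\nu$ for every $\nu\in\cO$.
\end{proposition}

\begin{proof}
\emph{Step 1: differentiation of the complement.}
Fix $\nu_0\in\cO$, and put $H=\ker\nu_0$, $w_0=w(\nu_0)$, and $\xi_v=dp_v|_H$ for $v\in H\setminus\{0\}$. These functionals span $H^*$, so some $\xi_{v_1},\dots,\xi_{v_{n-1}}$ form a basis. Let $v_i(\nu)$ be the projection of $v_i$ to $\ker\nu$ along $w_0$. The linear system
\[
  \nu(w)=1,\qquad dp_{v_i(\nu)}(w)=0\quad(1\leq i\leq n-1)
\]
is nonsingular for $\nu$ near $\nu_0$. Hence $w(\nu)$ is unique and of class $C^1$.

Identify $H^*$ with the annihilator of $w_0$, and put $K\mu=Dw_{\nu_0}(\mu)$ for $\mu\in H^*$. Differentiating $\nu(w(\nu))=1$ shows that $K$ maps $H^*$ to $H$. If $v\in H\setminus\{0\}$ and $\mu(v)=0$, then $v\in\ker(\nu_0+t\mu)$ for all $t$, and \eqref{eq:kakutani} gives $\xi_v(K\mu)=0$. Therefore
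\begin{equation}\label{eq:parallel}
  K^*\xi_v\in\R v\qquad(v\in H\setminus\{0\}).
\end{equation}
If $K^*$ is not surjective, then $K^*\xi_v=0$ for a dense set of $v$, and so $K=0$. Thus $K$ is either zero or invertible.

\emph{Step 2: each hyperplane is Euclidean.}
Suppose that $K$ is invertible. By \eqref{eq:parallel}, there is a bilinear form $B$ on $H$ such that $\xi_v$ is a nonzero multiple of $B(v,\cdot)$. Since $\xi_v(v)=p(v)$, we have $B(v,v)\neq0$ and
\[
  d\log p=\frac{B(v,dv)}{B(v,v)}
  =\frac12\,d\log\abs{B(v,v)}+\frac{B_a(v,dv)}{B(v,v)}
  \qquad\text{on }H\setminus\{0\},
\]
where $B_a$ is the skew part of $B$. The last form is exact. Its integral along $t\mapsto u_1\cos t+u_2\sin t$, for independent $u_1,u_2$, is a nonzero multiple of $B_a(u_1,u_2)$. Hence $B_a=0$, and $p^2$ is a constant multiple of $B(v,v)$ on $H$.

It is impossible that $K=0$ at every point of a nonempty open set. Indeed, homogeneity gives $Dw_\nu(\nu)=-w(\nu)$, so the line $\R w(\nu)$ would be locally constant there. By \eqref{eq:kakutani}, a fixed directional derivative of $p$ would then vanish on an open set, contrary to strict convexity. Thus $p^2$ is quadratic on $\ker\nu$ for a dense set of $\nu\in\cO$. The parallelogram law passes to limits, so this holds for all $\nu\in\cO$.

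\emph{Step 3: a common quadratic form.}
Choose coordinates on $X$ whose first three coordinate functionals $\nu_1,\nu_2,\nu_3$ belong to $\cO$. Every two-dimensional coordinate plane lies in one of their kernels. Let $Q$ be the quadratic form that agrees with $p^2$ on all these planes. Then $Q=p^2$ on each of the three kernels.

If $\nu\in\cO$ lies in none of the spans of two of $\nu_1,\nu_2,\nu_3$, then $p^2-Q$ is a quadratic form on $\ker\nu$ that vanishes on three distinct hyperplanes of $\ker\nu$. It is therefore zero. By continuity this holds for all $\nu\in\cO$. Finally, $Q$ agrees with the strictly convex function $p^2$ on an open set, so it is positive definite.
\end{proof}

\section{Conformal points and local rigidity}\label{sec:local}

Let $X$ and $Y$ have dimension $n\geq3$ and regular norms $p$ and $q$. In this section $M\subset X$ and $M'\subset Y$ are nonempty connected open subsets of regular convex hypersurfaces, and $\varphi:M\to M'$ is an inner isometry. By Theorem~\ref{thm:MT}, it is a $C^2$ diffeomorphism with isometric differential.

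\subsection{The structure equation}

Fix $x_0\in M$ and put $V=T_{x_0}M$. Choose unit vectors $a\in X$ and $b\in Y$ that are transversal to the hypersurfaces at $x_0$ and $\varphi(x_0)$ and point inwards. On a small ball about $0$ in $V$, set
\[
  r(s)=x_0+s+z(s)a\in M,
  \qquad
  r'=\varphi\circ r,
\]
where $z$ is a strictly convex $C^2$ function with $z(0)=0$. Decompose the second derivatives as
\begin{equation}\label{eq:second-derivatives}
  D^2r=h\,a,
  \qquad
  D^2r'=Dr'\circ A+h'\,b.
\end{equation}
Here $A$ is a symmetric bilinear map with values in $V$, depending on $s$. Up to positive factors, $h=D^2z$ and $h'$ are the two second fundamental forms. They are positive semidefinite and continuous in $s$.

The formula
\[
  F_s(v)=p(Dr_sv)=q(Dr'_sv)
\]
defines a regular norm on $V$. Differentiate the second equality with respect to $s$ in the direction $u$, and use \eqref{eq:second-derivatives}. The result is precisely \eqref{eq:structure} for $F=F_s$, with
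\begin{equation}\label{eq:transversal}
  f(v)=dp_{Dr_sv}(a),
  \qquad
  f'(v)=dq_{Dr'_sv}(b).
\end{equation}
These functions are $C^1$ and bounded by $1$ in absolute value.

\begin{definition}[Conformal points]
A point of $M$ is \emph{conformal} for $\varphi$ if $h$ and $h'$ are linearly dependent there. We denote by $W$ the set of points that are not conformal.
\end{definition}

This condition does not depend on the parametrization or the transversals. The set $W$ is open, and the corresponding set for $\varphi^{-1}$ is $\varphi(W)$.

\begin{proposition}[Nonconformal points are Euclidean]\label{prop:nonconformal}
If $W\neq\varnothing$, there are positive definite quadratic forms $Q$ on $X$ and $Q'$ on $Y$ such that, for every $x\in W$,
\[
  p^2=Q\text{ on }T_xM,
  \qquad
  q^2=Q'\text{ on }T_{\varphi(x)}M'.
\]
\end{proposition}

\begin{proof}
Let $x=r(s)\in W$, and take $w$ from Proposition~\ref{prop:alternative}(i). By \eqref{eq:transversal}, the transversal vector $a-Dr_sw$ is annihilated by $dp_v$ for every nonzero $v\in T_xM$. Proposition~\ref{prop:kakutani} therefore applies to the open set of functionals whose kernels are the hyperplanes $T_xM$, $x\in W$. This gives $Q$. Repeating the argument for $\varphi^{-1}$ gives $Q'$.
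\end{proof}

\subsection{Integration on the conformal set}

\begin{lemma}[Proportional Hessians]\label{lem:hessians}
Let $u$ and $\zeta$ be $C^2$ functions near $0$ in $\R^m$, where $m\geq2$, and let $\zeta$ be strictly convex. Suppose that $D^2u=c\,D^2\zeta$ for a scalar function $c$ with $\abs c\leq C$. Then $u-\beta\zeta$ is affine near $0$ for some constant $\beta$.
\end{lemma}

\begin{proof}
We may assume that $\zeta(0)=0$ and $\nabla\zeta(0)=0$. Fix a small closed Euclidean ball $B$ of radius $\tau$ about $0$, and let $\delta=\min_{\partial B}\zeta>0$. Put $D=\set{\eta:\abs\eta<\delta/\tau}$. For $\eta\in D$ and $\varepsilon\geq0$, the function
\[
  s\longmapsto\zeta(s)+\tfrac{\varepsilon}{2}\abs s^2-\langle\eta,s\rangle
\]
is positive on $\partial B$ and vanishes at $0$. Its unique minimum point $s_\varepsilon(\eta)$ in $B$ is thus interior, and
\[
  \nabla\zeta(s_\varepsilon(\eta))+\varepsilon s_\varepsilon(\eta)=\eta.
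\]
Since $\nabla\zeta$ is injective, $s_\varepsilon(\eta)\to s_0(\eta)$ as $\varepsilon\to0$.

For $\varepsilon>0$ the map $\Psi_\varepsilon=\nabla u\circ s_\varepsilon$ is $C^1$, with
\[
  D\Psi_\varepsilon=c\,D^2\zeta\,(D^2\zeta+\varepsilon I)^{-1}.
\]
This operator has norm at most $C$. The limit $\Psi=\nabla u\circ s_0$ is therefore Lipschitz on $D$. By Sard's theorem, almost every $\eta\in D$ is a regular value of $\nabla\zeta$, and at such a point $D\Psi$ is a scalar matrix.

It follows that, on a cube about $0$ in $D$, the $i$th component of $\Psi$ depends only on $\eta_i$. The derivatives of these functions of different variables agree almost everywhere. Since $m\geq2$, they all equal one constant $\beta$. Hence $\nabla u-\beta\nabla\zeta$ is constant near $0$.
\end{proof}

\begin{proposition}[Conformal isometries are affine]\label{prop:conformal}
If $O\subset M\setminus W$ is nonempty, connected, and open, then $\varphi|_O$ is the restriction of an affine map $X\to Y$.
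\end{proposition}

\begin{proof}
Take $x_0\in O$ and restrict the parametrization so that its image lies in $O$. Put $k=h+h'$. At each $s$, Proposition~\ref{prop:alternative}(ii) gives $t\in[0,1]$ and $w\in V$ such that
\[
  D^2z=tk,
  \qquad
  D^2r'=k\bigl(Dr'_sw+(1-t)b\bigr),
  \qquad
  q(Dr'_sw)\leq1.
\]
Let $\lambda\in Y^*$ vanish on $T_{\varphi(x_0)}M'$ and satisfy $\lambda(b)=1$. For $\zeta=z+\lambda\circ r'$ we obtain
\[
  D^2\zeta=\bigl(1+\lambda(Dr'_sw)\bigr)k.
\]
Tangent hyperplanes vary continuously, so $\abs{\lambda(Dr'_sw)}\leq1/2$ near $0$. There $D^2\zeta\geq D^2z/2$, which makes $\zeta$ strictly convex. Also, the Hessians of $z$ and of all coordinates of $r'$ are bounded multiples of $D^2\zeta$.

By Lemma~\ref{lem:hessians}, each of these functions is, near $0$, a constant multiple of $\zeta$ plus an affine function of $s$. For $z$ the multiple is nonzero, by strict convexity. Hence $r'(s)$ is an affine function of $(s,z(s))$, and $\varphi$ is affine near $x_0$.

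Every nonempty open subset of $M$ affinely spans $X$. The local affine extensions therefore agree on overlaps, and connectedness completes the proof.
\end{proof}

\begin{theorem}[Local rigidity]\label{thm:local}
Let $\varphi:M\to M'$ be as at the beginning of this section. If $n=3$, assume that there is no nonempty open subset of $M$ on all of whose tangent planes $p$ is Euclidean. Then $\varphi$ is the restriction of an affine map $X\to Y$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conformal}, it suffices to show that $W=\varnothing$. For $n=3$ this follows from Proposition~\ref{prop:nonconformal}.

Let $n\geq4$ and suppose that $x_0\in W$. Near $0$, the maps $r$ and $r'$ are $C^2$ immersions into the Euclidean spaces $(X,Q)$ and $(Y,Q')$ with the same first fundamental form. We check that the Gauss equation is available at this regularity. With subscripts denoting partial derivatives, the identity
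\[
  \langle r_{ik},r_{jl}\rangle-\langle r_{il},r_{jk}\rangle
  =\partial_l\langle r_{ik},r_j\rangle-\partial_k\langle r_{il},r_j\rangle
\]
holds for smooth maps. By mollification it holds for $C^2$ maps in the sense of distributions. The products $\langle r_{ik},r_j\rangle$ are Christoffel symbols, so they are the same for $r$ and $r'$. Thus the continuous left-hand sides agree, and so do their tangential parts. Comparing normal parts gives
\[
  h'_{ik}h'_{jl}-h'_{il}h'_{jk}
  =\kappa\,(h_{ik}h_{jl}-h_{il}h_{jk}),
\]
where the function $\kappa>0$ accounts for the choice of transversals.

Take a nearby point of $W$ at which $h$ is positive definite, and a basis in which $h=I$ and $h'=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1})$. Then $\lambda_i\lambda_j=\kappa$ whenever $i\neq j$. As $n-1\geq3$, all the $\lambda_i$ are equal. The point is conformal, which is a contradiction.
\end{proof}

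\section{Global rigidity and proof of the main theorem}\label{sec:global}

It remains to treat a closed surface whose inner metric is Riemannian on some open set.

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}]
It is enough to extend $\varphi$ to an affine map. The linear part of such an extension is isometric on every tangent hyperplane of $M$. These are all the hyperplanes of $X$, so the linear part is an isometry of $X$ onto $Y$.

By Theorem~\ref{thm:local} and Proposition~\ref{prop:conformal}, we may assume that $n=3$ and $W\neq\varnothing$. Take $Q$ and $Q'$ from Proposition~\ref{prop:nonconformal}, and put
\[
  C=\set{v\in X:p(v)^2=Q(v)},
  \qquad
  C'=\set{v\in Y:q(v)^2=Q'(v)}.
\]
If $C=X$, then every plane in $Y$ is Euclidean, because it is tangent to $M'$ somewhere. Both norms then satisfy the parallelogram law, and Theorem~\ref{thm:pogorelov} applies. Assume from now on that $C\neq X$.

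\emph{Step 1: identification of the norms.}
The set
\[
  O=\set{x\in M:T_xM\not\subset C}
  =\bigcup_{v\notin C}\set{x\in M:v\in T_xM}
\]
is open and disjoint from $W$. Its Gauss image is a nonempty union of great circles. Any two great circles meet, so $O$ is connected. By Proposition~\ref{prop:conformal}, the map $\varphi$ agrees on $O$ with an affine map, whose linear part we call $L$. For a fixed $v\notin C$, the map $L$ is isometric on every plane containing $v$. These planes cover $X$. Hence $L$ is a linear isometry of $X$ onto $Y$.

\emph{Step 2: identification of the quadratic forms.}
We have $p^2=Q$ on the first of the open sets
\[
  \bigcup_{x\in W}T_xM\setminus\{0\},
  \qquad
  \bigcup_{x\in W}L^{-1}\bigl(T_{\varphi(x)}M'\bigr)\setminus\{0\},
\]
and $p^2=Q'\circ L$ on the second. The two sets meet, since any two planes in $X$ share a line. Therefore $Q=Q'\circ L$ and $L(C)=C'$.

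\emph{Step 3: $\varphi$ preserves Euclidean lengths.}
We claim that $Q'\circ d\varphi_x=Q$ on $T_xM$ for every $x\in M$. For $x\in O$ this follows from $d\varphi_x=L|_{T_xM}$.

Let $x\notin O$, so that $T_xM\subset C$, and put $H=L^{-1}(T_{\varphi(x)}M')$. If $H\not\subset C$, then the two points of $M$ with tangent plane $H$ lie in $O$. Their images and $\varphi(x)$ would be three distinct points of $M'$ with tangent plane $L(H)$, which is impossible. Hence $T_{\varphi(x)}M'\subset C'$, and
\[
  Q'(d\varphi_xv)=q(d\varphi_xv)^2=p(v)^2=Q(v)
  \qquad(v\in T_xM).
\]
This proves the claim. Thus $\varphi$ is an inner isometry between closed convex surfaces in the Euclidean spaces $(X,Q)$ and $(Y,Q')$. By Theorem~\ref{thm:pogorelov}, it extends to an affine map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:target}, the space $Y$ is $n$-dimensional and has a regular norm. The two unit spheres are therefore regular convex hypersurfaces, and Theorem~\ref{thm:hypersurface} extends $\Delta$ to an affine isometry $T$ of $X$ onto $Y$. The point $T(0)$ is a center of symmetry of $S_Y$. A nonempty bounded set has at most one such center, so $T(0)=0$ and $T$ is linear.
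\end{proof}

\section{Flexible spheres}\label{sec:flexible}

Let $Z$ be a nonzero separable Banach space. Write the points of $\R\oplus\R\oplus Z$ as $(t,y)$ with $y=(s,z)$, and put $\abs y=\abs s+\norm z$. For $1/4\leq a\leq1/2$, define
\begin{equation}\label{eq:flexible-norm}
  \norm{(t,y)}_a
  =\max\set{\abs y,\ \frac{\abs t+\abs y}{2},\ \frac{2\abs t}{3},\
  \frac{\abs{2t+s}}{3+a}}.
\end{equation}
Denote this space by $X_a$ and its sphere by $S_a$. Its unit ball is given by $\abs y\leq1$ and $-\psi_a(-y)\leq t\leq\psi_a(y)$, where
\[
  \psi_a(y)=\min\set{2-\abs y,\ \frac32,\ \frac{3+a-s}{2}}.
\]
The function $\psi_a$ is $1$-Lipschitz, is at least $1$ when $\abs y\leq1$, and equals $1$ when $\abs y=1$. So $S_a$ is the union of four closed pieces: the \emph{roof} $\set{(\psi_a(y),y):\abs y\leq1}$, its negative, and the two \emph{walls}
\[
  \set{(t,y):\abs t\leq1,\ \abs y=1,\ \pm s\geq0}.
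\]
Let $\Delta_{a,b}:S_a\to S_b$ be the odd map that fixes the walls pointwise and sends $(\psi_a(y),y)$ to $(\psi_b(y),y)$. It is a homeomorphism with inverse $\Delta_{b,a}$.

\begin{lemma}[Moving the roof]\label{lem:roof}
The map $\Delta_{a,b}$ preserves the length of every path.
\end{lemma}

\begin{proof}
We first show that it preserves norm distances within each piece. A difference $(t,y)$ of two points of the roof satisfies $\abs t\leq\abs y$, so $\norm{(t,y)}_a=\abs y$. This quantity is unchanged by $\Delta_{a,b}$. The negative of the roof is treated by symmetry.

A difference of two points of one wall satisfies $\abs s\leq\norm z$, and hence $\abs s\leq\abs y/2$. Then
\[
  \abs{2t+s}\leq2\abs t+\frac{\abs y}{2}
  =\frac{\abs t+\abs y}{2}+\frac94\cdot\frac{2\abs t}{3}.
\]
As $3+a\geq13/4$, the last term in \eqref{eq:flexible-norm} can be omitted for such a vector. Its norm is therefore independent of $a$.

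Now let $\gamma$ be a path in $S_a$. Every parameter interval $[\tau_0,\tau]$ has a finite subdivision whose consecutive points are mapped into a common piece. Indeed, given $\tau_j<\tau$, some piece contains the images of a sequence decreasing strictly to $\tau_j$. Being closed, it contains $\gamma(\tau_j)$. Let $\tau_{j+1}$ be the last time in $[\tau_j,\tau]$ at which $\gamma$ lies in that piece. No piece is selected twice, so the process ends. Thus every partition has a refinement for which the inscribed polygons of $\gamma$ and $\Delta_{a,b}\circ\gamma$ have equal length. Taking suprema proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
Every separable Banach space of dimension at least three is isomorphic to some $\R\oplus\R\oplus Z$ as above. In finite dimension $n$ take $Z=\ell_1^{n-2}$, so that all the norms \eqref{eq:flexible-norm} are polyhedral. By Lemma~\ref{lem:roof}, the spheres $S_a$ are isometric in their inner metrics.

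To distinguish the spaces, call a \emph{facet} any intersection of the sphere with a supporting affine hyperplane that has nonempty interior relative to the sphere. Distinct facets have disjoint relative interiors, because a nonempty open subset of the sphere spans the space. A separable space thus has countably many facets, and the set of their diameters is a countable invariant of linear isometry.

Let $a<1/2$ and $\delta=1/2-a$. The equation $2t+s=3+a$ defines a facet of $X_a$, namely the part of the roof over
\[
  \set{(a+\sigma,z):\sigma\geq0,\ \norm z+\sigma/2\leq\delta}.
\]
The distance between two of its points, with $\sigma_1\geq\sigma_2$, is at most
\[
  \sigma_1-\sigma_2+2\delta-\frac{\sigma_1+\sigma_2}{2}\leq3\delta.
\]
Equality holds for $\sigma_1=2\delta$, $\sigma_2=0$, and $\norm{z_2}=\delta$. So this facet has diameter $3(1/2-a)$. Each linear isometry class can therefore contain only countably many of the spaces $X_a$, $1/4\leq a<1/2$, and these spaces form continuum many classes.

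Finally, consider the reflection $U(t,s,z)=(t,-s,z)$. The estimate
\[
  \abs{2t+s}\leq2\cdot\frac{\abs t+\abs y}{2}+\frac32\cdot\frac{2\abs t}{3}
\]
shows that the last term in \eqref{eq:flexible-norm} is redundant for $a=1/2$. Hence $U$ is an isometry of $X_{1/2}$, and $\Delta_{1/2,a}\circ U\circ\Delta_{a,1/2}$ is an inner self-isometry of $S_a$. It agrees with $U$ on the walls, which span $X_a$. Its only possible linear extension is therefore $U$. But for $a<1/2$,
\[
  \norm{\bigl(\tfrac32,-\tfrac12,0\bigr)}_a=1
  <\frac{7}{6+2a}=\norm{\bigl(\tfrac32,\tfrac12,0\bigr)}_a,
\]
so $U$ does not preserve $S_a$.
\end{proof}

\section{Further questions}\label{sec:questions}

The norms of Section~\ref{sec:flexible} are neither smooth nor strictly convex, whereas Theorem~\ref{thm:main} needs strict convexity and two continuous derivatives. We do not know whether smoothness alone, or strict convexity alone, implies inner rigidity in finite dimensions $n\geq3$. Even the two together are not covered; the spaces $\ell_p^n$ with $1<p<2$ are examples. In view of Pogorelov's theorem, one may also ask whether Theorem~\ref{thm:hypersurface} holds for all convex hypersurfaces of class $C^1$.

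In infinite dimensions we have proved only a negative result. Our flexible spheres belong to equivalent norms on one space, which leaves open whether the inner metric of the sphere determines a Banach space up to isomorphism.

\section*{Research methods}

This article was written by an AI system. Its proofs use no machine computation and have not been formally verified.

\end{document}
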